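\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dU}{\dot{\mathcal{U}}^+_3}
\newcommand{\Uq}{U^+_q(\mathfrak{sl}_3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill\rule{6pt}{6pt}\medskip}

\title{Division of polynomials and the indecomposable objects of $\dot{\mathcal{U}}^+_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
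We give a short proof of Sto\v si\'c's decomposition of
$\E_1^{(a)}\E_2^{(b)}\E_1^{(c)}$, $b\le a+c$, in the categorified positive half
of quantum $\mathfrak{sl}_3$ over the integers. In the polynomial
representation, the decomposition is the $a$-th exterior power of division with
remainder by a monic polynomial of degree $b$. The isomorphism and its inverse
are explicit, and Laplace expansion and Lagrange interpolation show that they
come from diagrams. We also recover the classification of the indecomposable
objects and the categorified higher quantum Serre relations.
\end{abstract}

\section{Introduction}\label{sec1}

Khovanov and Lauda \cite{kl1}, and independently Rouquier \cite{rou},
categorified the positive half of a quantum group by a monoidal category given
by generators and relations. For $\mathfrak{sl}_3$, its morphisms are
combinations of dotted braid-like diagrams in two colors. We take integer
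coefficients throughout. The Karoubi envelope $\dU$ of this category contains
objects $\E_1^{(a)}$ and $\E_2^{(a)}$ that lift the divided powers of the
generators.

The main theorem of Sto\v si\'c's paper \cite{st} states that, for $b\le a+c$,
\begin{equation}\label{main}
\E_1^{(a)}\E_2^{(b)}\E_1^{(c)}\cong
\bigoplus_{\substack{p+r=b\\ 0\le p\le c,\ 0\le r\le a}}\
\bigoplus_{\alpha\in P(c-p,a-r)}
\E_2^{(p)}\E_1^{(a+c)}\E_2^{(r)}\{2|\alpha|-(c-p)(a-r)\}.
\end{equation}
Here $P(k,l)$ is the set of partitions with at most $k$ parts, none larger than
$l$. From (\ref{main}) he deduces that the indecomposable objects of $\dU$
correspond, up to shift, to the elements of Lusztig's canonical basis.

In this paper we give an elementary proof of (\ref{main}) (Theorem
\ref{decomp}). The idea is the following. Let $V$ and $W$ be the modules of
polynomials in $z$ of degree less than $a+c$ and less than $b$, over a suitable
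ring $S$. The polynomial representation takes the left side of (\ref{main}) to
$\Lambda^aV$, and the summands on the right to the modules $\Lambda^rW$.
Division by a monic polynomial $G$ of degree $b$ gives
\[
V=W\oplus SG\oplus SzG\oplus\dots\oplus Sz^{a+c-b-1}G,
\]
and (\ref{main}) is the $a$-th exterior power of this equality. What has to be
checked is that four standard operations on exterior powers are realized by
diagrams. Each check is one formula (Lemma \ref{key}).

Let us compare this with the earlier arguments. Over a field, the
indecomposables were found by Khovanov and Lauda \cite[Section 3.3]{kl1}, using
their computation of the Grothendieck group and Lusztig's description of the
canonical basis. The integral proof in \cite{st} works in the thick calculus of
\cite{klms}. It needs the thick Reidemeister 2 and 3 moves, which are proved in
the separate paper \cite{st2}, and an analysis of a multiple sum of diagrams
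weighted by Littlewood--Richardson coefficients. None of these results is used
here. The only theorem about the category that enters our proof of (\ref{main})
is the faithfulness of its polynomial representation. That proof consists of
Sections \ref{sec3} and \ref{secproof}.

The tools themselves are known. The description of the cohomology of
Grassmannians by exterior powers (Lemma \ref{ext}) is found in the work of Gatto
\cite{ga} and of Laksov and Thorup \cite{lt}. Lemma \ref{interp} is the
interpolation formula of Chen and Louck \cite{cl}, which Krick, Szanto and
Valdettaro \cite{ksv} used to pass between the roots of two polynomials. We
include the short proofs of both lemmas. Wedge and contraction operators on the
cohomology of Grassmannians appear, for example, in \cite{xiao,kv}. A close
geometric relative of our argument is the Clifford algebra action that Jiang, Li
and Zhao \cite{jlz} construct for Grassmannians of two-term complexes. What we
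add is the use of these tools to produce the isomorphism (\ref{main}) and its
inverse in $\dU$.

The other results of \cite{st} follow in the same setting. Section \ref{sec4}
contains the full classification of the indecomposable objects. In Section
\ref{sec5}, the complexes that lift the higher quantum Serre relations appear as
Koszul complexes.

\section{$\Uq$}\label{sec2}

This section records the identities that are being lifted; our proofs do not
depend on them. The $\Q(q)$-algebra $\Uq$ has generators $E_1,E_2$ and relations
\[
E_iE_jE_i=E_i^{(2)}E_j+E_jE_i^{(2)},\qquad \{i,j\}=\{1,2\},
\]
where $E_i^{(a)}=E_i^a/[a]!$. Its canonical basis consists of the monomials
$E_i^{(a)}E_j^{(b)}E_i^{(c)}$ with $b\ge a+c$. For $b\le a+c$ one has
\cite[Lemma 42.1.2]{lu}
\[
E_1^{(a)}E_2^{(b)}E_1^{(c)}=\sum_{\substack{p+r=b\\ 0\le p\le c,\ 0\le r\le a}}
\begin{bmatrix}a+c-b\\ c-p\end{bmatrix}E_2^{(p)}E_1^{(a+c)}E_2^{(r)},
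\]
which is the identity lifted by (\ref{main}). The higher quantum Serre relations
\cite[Chapter 7]{lu} read
\begin{equation}\label{serre}
\sum_{i=0}^n(-1)^iq^{\pm(n-b-1)i}E_1^{(n-i)}E_2^{(b)}E_1^{(i)}=0,\qquad n>b.
\end{equation}

\section{Category $\dU$}\label{sec3}

The objects of $\U_3^+$ are finite direct sums of symbols
$\E_{i_1}\cdots\E_{i_m}\{t\}$, with \emph{colors} $i_k\in\{1,2\}$ and
$t\in\Z$. Diagrams are built from dots and crossings, up to isotopy. The dot
$\xi_k$ on the $k$-th strand has degree $2$. The crossing $\tau_k$ of the strands
$k$ and $k+1$ has degree $-2$ if their colors agree, and degree $1$ otherwise.
With $i_1,\dots,i_m$ the colors at the bottom, the relations are
\begin{gather*}
\xi_k\tau_k-\tau_k\xi_{k+1}=\tau_k\xi_k-\xi_{k+1}\tau_k=\delta_{i_k,i_{k+1}},
\qquad \tau_k^2=(1-\delta_{i_k,i_{k+1}})(\xi_k+\xi_{k+1}),\\
\tau_k\tau_{k+1}\tau_k-\tau_{k+1}\tau_k\tau_{k+1}
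=\delta_{i_k,i_{k+2}}(1-\delta_{i_k,i_{k+1}}).
\end{gather*}
A morphism from a symbol with shift $t$ to a symbol with shift $t'$ is an
integer combination of diagrams of degree $t-t'$. The category $\dU$ is the
Karoubi envelope of $\U_3^+$. A \emph{map of degree $d$} from $\cP$ to $\cQ$ is
a morphism $\cP\{d\}\to\cQ$. Exchanging the two colors is an automorphism of
$\dU$.

\subsection{Polynomial representation}

Diagrams preserve the number $n$ of strands of color $1$ and the number $b$ of
strands of color $2$. Fix this \emph{weight} $(n,b)$, and take two sets of
variables of degree $2$,
\[
X=\{x_1,\dots,x_n\},\qquad Y=\{y_1,\dots,y_b\}.
\]
At every height of a diagram, name the $1$-strands $x_1,x_2,\dots$ \emph{from
the left}, and the $2$-strands $y_1,y_2,\dots$ \emph{from the right}. Put
$M(\E_{i_1}\cdots\E_{i_m}\{t\})=\Z[X,Y]$. We grade it so that the degree of the
constant $1$ is $t$ plus the number of pairs $k<l$ with $(i_k,i_l)=(2,1)$.
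Diagrams act as follows.
\begin{itemize}
\item A dot on $x_k$ multiplies by $x_k$, and a dot on $y_l$ multiplies by $-y_l$.
\item A crossing of $x_k$ and $x_{k+1}$ acts by $f\mapsto(f-sf)/(x_k-x_{k+1})$,
where $s$ swaps the two variables. The same rule holds for $y_l$ and $y_{l+1}$.
\item A crossing of $x_k$ and $y_l$ acts as the identity if the $1$-strand moves
to the right, and multiplies by $x_k-y_l$ if the $1$-strand moves to the left.
\end{itemize}

\begin{proposition}[{\cite[Proposition 2.3, Theorem 2.5, Corollary 2.6]{kl1}}]\label{kl}
\mbox{}

{\rm (a)} These rules define a faithful additive functor $M$ from $\U_3^+$ to
graded abelian groups.

{\rm (b)} Given two sequences of colors, choose for each color-preserving
bijection between them one diagram in which no two strands cross twice. The
chosen diagrams, with arbitrary dots at the bottom, span all diagrams between
the two sequences over $\Z$.
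\end{proposition}

Part (b) is needed only for the classification of the indecomposables. By taking
images of idempotents, $M$ extends to a faithful functor on $\dU$.

\subsection{Divided powers and merging}

For finite sets of variables, write
\[
R(A,A')=\prod_{u\in A,\ u'\in A'}(u-u'),\qquad
\Delta(z_1,\dots,z_m)=\prod_{i<j}(z_i-z_j).
\]
Let $Z$ be the set of variables of $m$ adjacent strands of one color. By the
classical formula for the longest divided difference, the half twist
$\tau_{w_0}$ of these strands acts by
\begin{equation}\label{twist}
f\longmapsto\pm\sum_{w}w\bigl(f/\Delta(Z)\bigr),
\end{equation}
where $w$ runs over the permutations of $Z$. The element
$\tau_{w_0}\xi_1^{m-1}\xi_2^{m-2}\cdots\xi_{m-1}$ acts as a projection onto the
polynomials symmetric in $Z$, linear over these polynomials. The object
$\E_i^{(m)}$ is the image of this idempotent on $\E_i^m\{\binom m2\}$. (In
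\cite{klms,st} the dots are placed above the half twist and the shift is
$-\binom m2$. The half twist is an isomorphism between the two versions.)

Thus, if $\cP$ is a product of divided powers, then $M(\cP)$ consists of the
polynomials that are symmetric in the variables of each factor. For two such
products, call a map $M(\cP)\to M(\cQ)$ \emph{diagrammatic} if it is the
restriction of the action of an integer combination $D$ of diagrams. A
diagrammatic map that is homogeneous of degree $d$ comes from a morphism
$\cP\{d\}\to\cQ$: compose $D$ with the two idempotents and take a homogeneous
component. By faithfulness this morphism is unique, and identities between
morphisms can be checked on polynomials.

Besides multiplying by polynomials and moving strands past the other color, we
use one more operation. Let $Z$ be as above, let $A_0\subset Z$, and let $f$ be
symmetric in $A_0$ and in $Z\setminus A_0$. Write $f[A]$ for the image of $f$
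under any permutation of $Z$ that takes $A_0$ to $A$. \emph{Merging} $A_0$ with
$Z\setminus A_0$ is the operation
\begin{equation}\label{merge}
f\longmapsto\sum_{A\subset Z,\ |A|=|A_0|}\frac{f[A]}{R(A,Z\setminus A)}.
\end{equation}
Up to sign, it is given by a diagram. Indeed, multiply $f$ by the leading
monomial of $\Delta(A_0)\Delta(Z\setminus A_0)$ and apply (\ref{twist}). The sum
over the permutations that preserve $A_0$ turns this monomial into
$\Delta(A_0)\Delta(Z\setminus A_0)=\pm\Delta(Z)/R(A_0,Z\setminus A_0)$, and the
remaining sum over cosets is (\ref{merge}).

\subsection{Exterior powers}

Put $X_k=\{x_1,\dots,x_k\}$ and $Y_k=\{y_1,\dots,y_k\}$, and consider the objects
\[
\cX_k=\E_1^{(k)}\E_2^{(b)}\E_1^{(n-k)}\quad(0\le k\le n),\qquad
\cY_k=\E_2^{(b-k)}\E_1^{(n)}\E_2^{(k)}\quad(0\le k\le b).
\]
Then $M(\cX_k)$ is the ring of polynomials symmetric in each of $X_k$,
$X\setminus X_k$ and $Y$. Likewise, $M(\cY_k)$ is the ring of polynomials
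symmetric in each of $Y_k$, $Y\setminus Y_k$ and $X$. In both, the constant $1$
has degree $d_k=\binom n2+\binom b2+(n-k)(b-k)$. Note that
\begin{equation}\label{dk}
d_k-d_{k+1}=n+b-2k-1.
\end{equation}
By \emph{polynomial degree} we mean the degree without this shift; the variables
still have degree $2$.

Let $S$ be the ring of polynomials symmetric in $X$ and in $Y$. In $S[z]$, set
\[
F=\prod_{x\in X}(z-x),\qquad G=\prod_{y\in Y}(z-y),\qquad
V=\bigoplus_{0\le i<n}Sz^i,\qquad W=\bigoplus_{0\le i<b}Sz^i.
\]
Exterior powers are taken over $S$. To
$\omega=v_1\wedge\dots\wedge v_k\in\Lambda^kS[z]$ we attach
\[
\omega(z_1,\dots,z_k)=\frac{\det\bigl(v_i(z_j)\bigr)}{\Delta(z_1,\dots,z_k)},
\]
and we extend this linearly. The result is a symmetric polynomial with
coefficients in $S$, so it can be evaluated at any $k$-element set of variables.
It determines $\omega$, because the determinants $\det(z_j^{m_i})$,
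$m_1>\dots>m_k$, are linearly independent.

\begin{lemma}[Interpolation]\label{interp}
Let $T=\{z_1,\dots,z_k\}$. For $\omega\in\Lambda^kV$,
\[
\omega(T)=\sum_{A\subset X,\ |A|=k}\omega(A)\,
\frac{R(T,X\setminus A)}{R(A,X\setminus A)}.
\]
The same holds with $W$ and $Y$ in place of $V$ and $X$.
\end{lemma}

\pf After multiplication by $\Delta(T)$, every $z_i$ occurs on both sides with
exponent less than $n$. So it suffices to compare the two products when all $z_i$
lie in $X$. If two of the $z_i$ coincide, both products vanish. Otherwise only
the term $A=T$ survives, and the two sides agree. \epf

\begin{lemma}\label{ext}
The maps $\omega\mapsto\omega(X_k)$ and $\omega\mapsto\omega(Y_k)$ are
isomorphisms of $S$-modules
\[
\Lambda^kV\cong M(\cX_k),\qquad \Lambda^kW\cong M(\cY_k).
\]
\end{lemma}

\pf The two cases are alike, so consider the first. If $\omega(X_k)=0$, then
permuting $X$ gives $\omega(A)=0$ for all $k$-element sets $A\subset X$. Hence
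$\omega=0$ by Lemma \ref{interp}.

Dividing $F$ by $\prod_{x\in X_k}(z-x)$ expresses the elementary symmetric
polynomials of $X\setminus X_k$ through those of $X_k$ and elements of $S$. So
$M(\cX_k)$ is spanned over $S$ by the symmetric polynomials $h\in\Z[X_k]$. Now
$h\Delta(X_k)$ is antisymmetric, and is therefore an integer combination of
determinants $\det(x_j^{m_i})$. Since $F(x_j)=0$, we may replace each $z^{m_i}$
by its remainder modulo $F$, which lies in $V$. This proves surjectivity. \epf

From now on we treat these isomorphisms as identifications.

\section{Indecomposables in $\dU$}\label{sec4}

Let $\B$ be the set of all objects
\[
\E_1^{(a)}\E_2^{(b)}\E_1^{(c)}\{t\},\quad\E_2^{(a)}\E_1^{(b)}\E_2^{(c)}\{t\},
\qquad a,c\ge0,\quad b\ge a+c,\quad t\in\Z.
\]
We first show that they are indecomposable, and then that every object is a
direct sum of them. The three theorems of this section are those of \cite{st}.

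\begin{theorem}\label{indec}
Every object in $\B$ is indecomposable. The only isomorphic pairs among them are
$\E_1^{(a)}\E_2^{(a+c)}\E_1^{(c)}\{t\}\cong\E_2^{(c)}\E_1^{(a+c)}\E_2^{(a)}\{t\}$.
\end{theorem}

\pf By the symmetry of the colors, we may fix a weight $(n,b)$ with $b\le n$. As
in \cite{kl1,st}, the point is a positivity property:
\begin{quote}
$(*)$\quad A nonzero homogeneous map $\cY_r\to\cY_s$ has positive degree, unless
$r=s$ and the map is an integer multiple of the identity.
\end{quote}

Choose the diagrams in Proposition \ref{kl}(b) so that the $1$-strands first
cross one another and then run in parallel, as one bundle. Such a diagram is a
stack of layers between sequences of the form $2^{b-k}1^n2^k$. Each layer is a
dot, a crossing of equal colors, or the passage of one $2$-strand across the
bundle.

Write $N_k=M(\cY_k)$. The ring $\Z[X,Y]$ is free over $N_k$. Take a homogeneous
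basis $h_l$, with coordinate functions $\pi_l$, and insert the identity
$f=\sum_lh_l\pi_l(f)$ between consecutive layers. Then the action of any map
$\cY_r\to\cY_s$ becomes an integer combination of composites of homogeneous
operators
\[
N_k\to N_{k'},\qquad f\mapsto\pi(D(hf)),
\]
where $D$ is a layer, $h$ is a polynomial, and $\pi:\Z[X,Y]\to N_{k'}$ is
$N_{k'}$-linear. It is enough to prove $(*)$ for each nonzero operator of this
kind.

If $D$ is a dot or a crossing of equal colors, the operator is $N_k$-linear. It
is then multiplication by a polynomial, so it is an integer or has positive
degree.

Otherwise $D$ moves the strand $y=y_{k+1}$, for some $k$, across the bundle.
Consider the ring $N_k[y]=N_{k+1}[y]$. Since $y$ is a root of
$\prod_{l>k}(z-y_l)$ and of $\prod_{l\le k+1}(z-y_l)$, this ring is spanned by
$1,\dots,y^{b-k-1}$ over $N_k$, and by $1,\dots,y^k$ over $N_{k+1}$.
\begin{itemize}
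\item If $y$ moves left, the operator is $N_{k+1}\to N_k$, $f\mapsto\pi(hf)$. As
it is nonzero, $\pi(hy^j)\neq0$ for some $j\le b-k-1$. So its degree is at least
$d_k-d_{k+1}-2(b-k-1)$.
\item If $y$ moves right, the operator is $N_k\to N_{k+1}$,
$f\mapsto\pm\pi(hF(y)f)$. Now $\pi(hy^j)\ne0$ for some $j\le k$. So its degree is
at least $d_{k+1}-d_k+2n-2k$.
\end{itemize}
By (\ref{dk}), both bounds equal $n-b+1>0$. This proves $(*)$.

Consequently the endomorphism ring of $\cY_r\{t\}$ is $\Z$, and this object is
indecomposable. An isomorphism $\cY_r\{t\}\cong\cY_s\{t'\}$ and its inverse have
opposite degrees, which forces $t=t'$ and $r=s$. For $b<n$ there are no other
members of $\B$ of weight $(n,b)$. For $b=n$ there are also the objects
$\cX_a\{t\}$, and $\cX_a\cong\cY_a$ by Theorem \ref{decomp} below. \epf

\subsection{Decomposing the objects of $\dU$}

We can now state the main theorem. Its proof uses only Section \ref{sec3}.

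\begin{theorem}\label{decomp}
For all nonnegative integers $a,b,c$ with $b\le a+c$, the maps
{\rm(\ref{maps})} below define mutually inverse isomorphisms in $\dU$,
\[
\E_1^{(a)}\E_2^{(b)}\E_1^{(c)}\cong
\bigoplus_{\substack{p+r=b\\ 0\le p\le c,\ 0\le r\le a}}\
\bigoplus_{\alpha\in P(c-p,a-r)}
\E_2^{(p)}\E_1^{(a+c)}\E_2^{(r)}\{2|\alpha|-(c-p)(a-r)\}.
\]
The same decomposition holds with the colors exchanged.
\end{theorem}

\begin{remark}
Only two colors occur in the diagrams involved. The decomposition therefore
holds for any two colors $i,j$ with $i\cdot j=-1$ in the category attached to a
larger Cartan datum.
\end{remark}

\begin{theorem}\label{class}
Every object of $\dU$ is isomorphic to a finite direct sum of objects in $\B$.
In particular, $\B$ contains every indecomposable object up to isomorphism.
\end{theorem}

\pf For products of divided powers we follow \cite{st} and use induction on the
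number of factors. The case $b=0$ of Theorem \ref{decomp} fuses two adjacent
factors of one color, so we may assume that the colors alternate. A product of
at most three factors lies in $\B$ or is decomposed by Theorem \ref{decomp}. In
a longer product, take four consecutive factors, with exponents $a,b,c,d$.
Theorem \ref{decomp} applies to the first three if $b\le c$, and to the last three
if $c\le b$. In each resulting summand the remaining one of the four factors
fuses with its neighbor, and the product becomes shorter.

It remains to treat direct summands. We may again fix a weight with $b\le n$. Let
$e$ be an idempotent endomorphism of a finite sum
$\cP=\bigoplus\cY_r\{t\}^{\oplus m_{r,t}}$. By $(*)$,
\[
\mathrm{End}(\cP)=\Bigl(\prod_{r,t}\mathrm{Mat}_{m_{r,t}}(\Z)\Bigr)\oplus I,
\]
where $I$ is the nilpotent ideal formed by the components that strictly lower
$t$. Let $e_0$ be the first component of $e$; it is an idempotent. The element
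$u=e_0e+(1-e_0)(1-e)$ lies in $1+I$, so it is invertible, and $ue=e_0u$. Thus $e$
is conjugate to $e_0$. An idempotent integer matrix has free image and free
kernel, so it is conjugate over $\Z$ to a diagonal one. Hence the image of $e$ is
a direct sum of objects $\cY_r\{t\}$. \epf

\subsection{Proof of Theorem \ref{decomp}}\label{secproof}

Let $n=a+c$. Since $b\le n$, we have $W\subset V$. Put $g_j=z^jG$ for
$0\le j<n-b$. Division by the monic polynomial $G$ writes each $v\in V$ uniquely
as
\begin{equation}\label{div}
v=\rho(v)+\sum_j\varphi_j(v)\,g_j,\qquad\rho(v)\in W,\quad\varphi_j(v)\in S.
\end{equation}
On the exterior algebra of $V$, define the wedge and contraction operators
\[
\varepsilon_j\omega=g_j\wedge\omega,\qquad
\iota_j(v_0\wedge\dots\wedge v_k)=\sum_{i=0}^k(-1)^i\varphi_j(v_i)\,
v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_k.
\]

\begin{lemma}\label{key}
Under the identifications of Lemma \ref{ext}, the following maps are
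diagrammatic:
\[
\begin{array}{ll}
{\rm(a)}\ \ \varepsilon_j:\Lambda^kV\to\Lambda^{k+1}V,\qquad&
{\rm(b)}\ \ \iota_j:\Lambda^{k+1}V\to\Lambda^kV,\\[3pt]
{\rm(c)}\ \ \Lambda^k\rho:\Lambda^kV\to\Lambda^kW,&
{\rm(d)}\ \ \mbox{the inclusion }\Lambda^kW\to\Lambda^kV.
\end{array}
\]
\end{lemma}

The four diagrams are sketched below and are read upwards. Solid lines are
bundles of $1$-strands, and dashed lines are bundles of $2$-strands.

\begin{center}
\begin{tikzpicture}[scale=0.85,thick,every node/.style={font=\scriptsize}]
\begin{scope}
\draw (0,0) node[below]{$k$}--(0,2) node[above]{$k+1$};
\draw (2,0)--(2,2);
\draw[dashed] (1,0) node[below]{$b$}--(1,2);
\draw (2,0.5)--(0,1.5);
\fill (0.5,1.25) circle (2pt) node[above]{$x^j$};
\node at (1,-0.9) {(a)};
\end{scope}
\begin{scope}[xshift=3.6cm]
\draw (0,0) node[below]{$k+1$}--(0,2) node[above]{$k$};
\draw (2,0)--(2,2);
\draw[dashed] (1,0) node[below]{$b$}--(1,2);
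\draw (0,0.5)--(2,1.5);
\fill (0.5,0.75) circle (2pt) node[above]{$u_j$};
\node at (1,-0.9) {(b)};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw (0,0) node[below]{$k$}--(1,1.4)--(2,0) node[below]{$n-k$};
\draw (1,1.4)--(1,2) node[above]{$n$};
\draw[dashed] (1,0) node[below]{$b$}--(1,0.6);
\draw[dashed] (0,2) node[above]{$b-k$}--(1,0.6)--(2,2) node[above]{$k$};
\node at (1,-0.9) {(c)};
\end{scope}
\begin{scope}[xshift=10.8cm]
\draw (0,2) node[above]{$k$}--(1,0.6)--(2,2) node[above]{$n-k$};
\draw (1,0.6)--(1,0) node[below]{$n$};
\draw[dashed] (1,2) node[above]{$b$}--(1,1.4);
\draw[dashed] (0,0) node[below]{$b-k$}--(1,1.4)--(2,0) node[below]{$k$};
\node at (1,-0.9) {(d)};
\end{scope}
\end{tikzpicture}
\end{center}

\pf Throughout, recall that the permutations in (\ref{merge}) fix $S$.

(a) Start with $\omega(X_k)$. Move the strand $x_{k+1}$ to the left across the
$2$-strands, which multiplies by $G(x_{k+1})$. Put $j$ dots on it and merge it
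with $X_k$. The result is
\begin{equation}\label{wedge}
\sum_{x\in X_{k+1}}\frac{g_j(x)\,\omega(X_{k+1}\setminus x)}{R(x,X_{k+1}\setminus x)}.
\end{equation}
This is the Laplace expansion of $(g_j\wedge\omega)(X_{k+1})$ along the first row.

(b) Let $u_j(w)\in S[w]$ be obtained by applying $\varphi_j$, in the variable
$z$, to $(F(z)-F(w))/(z-w)\in V[w]$. Over the field $\Q(X,Y)$, Lagrange's formula
for $v\in V$ gives
\[
v=\sum_{x\in X}\frac{v(x)}{R(x,X\setminus x)}\cdot\frac{F(z)}{z-x},
\qquad\mbox{hence}\qquad
\varphi_j(v)=\sum_{x\in X}\frac{u_j(x)\,v(x)}{R(x,X\setminus x)}.
\]
For $\omega=v_0\wedge\dots\wedge v_k$, the product
$\Delta(X_k)\cdot(\iota_j\omega)(X_k)$ is the determinant with rows
$(\varphi_j(v_i),v_i(x_1),\dots,v_i(x_k))$. Substitute the formula for
$\varphi_j$ into its first column. The determinant with first column $v_i(x)$
vanishes for $x\in X_k$, and equals $R(x,X_k)\Delta(X_k)\,\omega(X_k\cup x)$
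otherwise. Therefore
\[
(\iota_j\omega)(X_k)=\sum_{x\in X\setminus X_k}
\frac{u_j(x)\,\omega(X_k\cup x)}{R(x,X\setminus(X_k\cup x))}.
\]
We obtain the same sum from $\omega(X_{k+1})$ if we multiply by $u_j(x_{k+1})$,
move the strand $x_{k+1}$ to the right across the $2$-strands, and merge it with
$X\setminus X_{k+1}$.

(c) Start with $\omega(X_k)$. Move the strands $Y_k$ to the far right and the
other $2$-strands to the far left. This multiplies by
$\pm R(Y_k,X\setminus X_k)$. Then merge $X_k$ with $X\setminus X_k$. Up to that
sign, the result is
\[
\sum_{A\subset X,\ |A|=k}\omega(A)\frac{R(Y_k,X\setminus A)}{R(A,X\setminus A)}
=\omega(Y_k)=\bigl((\Lambda^k\rho)\omega\bigr)(Y_k).
\]
The first equality is Lemma \ref{interp}. The second holds because $G$ vanishes
on $Y$.

(d) Start with $\omega(Y_k)$, where $\omega\in\Lambda^kW$. Move the strands $X_k$
to the far left and the other $1$-strands to the far right. This multiplies by
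$R(X_k,Y\setminus Y_k)$. Then merge $Y_k$ with $Y\setminus Y_k$. By Lemma
\ref{interp}, the result is
\[
\sum_{A\subset Y,\ |A|=k}\omega(A)\frac{R(X_k,Y\setminus A)}{R(A,Y\setminus A)}
=\omega(X_k),
\]
as required. \epf

Now take the $a$-th exterior power of (\ref{div}). For each subset
$J=\{j_1<\dots<j_m\}$ of $\{0,\dots,n-b-1\}$ such that $r=a-m$ satisfies
$0\le r\le b$, define
\begin{equation}\label{maps}
\lambda_J=\varepsilon_{j_1}\cdots\varepsilon_{j_m}:\Lambda^rW\to\Lambda^aV,\qquad
\sigma_J=(\Lambda^r\rho)\,\iota_{j_m}\cdots\iota_{j_1}:\Lambda^aV\to\Lambda^rW.
\end{equation}
These maps are diagrammatic by Lemma \ref{key}. Since
$V=W\oplus\bigoplus_jSg_j$, we have
\[
\Lambda^aV=\bigoplus_Jg_{j_1}\wedge\dots\wedge g_{j_m}\wedge\Lambda^{a-m}W,
\]
and the $\lambda_J$ are the inclusions of the summands. The $\sigma_J$ are the
projections. Indeed, the contractions in $\sigma_J$ kill the summand indexed by
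$J'$ unless $J\subset J'$, and $\Lambda^r\rho$ kills it if any factor $g_j$ is
left over. Thus
\begin{equation}\label{inv}
\sigma_J\lambda_{J'}=\delta_{J,J'}\Id,\qquad\sum_J\lambda_J\sigma_J=\Id.
\end{equation}

It remains to read off the shifts. The inclusion $\Lambda^rW\to\Lambda^rV$
preserves polynomial degree, and both sides are shifted by $d_r$, so it has
degree $0$. By (\ref{wedge}), $\varepsilon_j$ changes the polynomial degree on
$\Lambda^kV$ by $2(j+b-k)$. By (\ref{dk}), its degree is therefore
\[
s_j=2j+1-(n-b),
\]
independently of $k$. So $\lambda_J$ has degree $s_J=\sum_{j\in J}s_j$, and the
corresponding projection $\sigma_J$ has degree $-s_J$. Both are thus given by
morphisms of $\dU$, and (\ref{inv}) holds there by faithfulness. We have shown
that
\[
\cX_a\cong\bigoplus_J\cY_{a-|J|}\{s_J\}.
\]

Finally, put $p=b-r$. Then $m=a-r$ and $n-b-m=c-p$, so the condition
$0\le m\le n-b$ says that $r\le a$ and $p\le c$. Send $J$ to the conjugate
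$\alpha$ of the partition $(j_m-(m-1),\dots,j_2-1,j_1)$. This is a bijection from
the $m$-element subsets onto $P(c-p,a-r)$, and
\[
s_J=2|\alpha|+m(m-1)+m-m(n-b)=2|\alpha|-(c-p)(a-r).
\]
This completes the proof of Theorem \ref{decomp}. \epf

\section{Koszul complexes and the higher quantum Serre relations}\label{sec5}

The operators of Section \ref{secproof} also lift the relations (\ref{serre}) to
the homotopy category of $\dU$.

\begin{theorem}\label{koszul}
Let $n>b\ge0$ and $0\le j<n-b$, and put $s=2j+1-(n-b)$. Then
\[
0\to\E_1^{(n)}\E_2^{(b)}\xrightarrow{\iota_j}\E_1^{(n-1)}\E_2^{(b)}\E_1\{s\}
\xrightarrow{\iota_j}\cdots\xrightarrow{\iota_j}\E_2^{(b)}\E_1^{(n)}\{ns\}\to0
\]
is a contractible complex. So is the sequence with the same terms, the arrows
reversed, and $\varepsilon_j$ in place of $\iota_j$.
\end{theorem}

\pf The map $\varepsilon_j$ has degree $s$. On a wedge of the basis vectors
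$1,\dots,z^{b-1},g_0,\dots,g_{n-b-1}$, the map $\iota_j$ either vanishes or undoes
$\varepsilon_j$, so it has degree $-s$. By Lemma \ref{key}, both are morphisms
between the displayed terms. In the exterior algebra $\iota_j^2=\varepsilon_j^2=0$
and
\[
\iota_j\varepsilon_j+\varepsilon_j\iota_j=\varphi_j(g_j)\,\Id=\Id.
\]
So each of the two maps is a differential, and the other is a contracting
homotopy for it. \epf

The values $j=n-b-1$ and $j=0$ give the two signs in (\ref{serre}). For
$j=n-b-1$, the functional $\varphi_j$ extracts the coefficient of $z^{n-1}$, so
$u_j=1$. The differential $\iota_j$ then carries no dots, and we recover the
complex of \cite[Section 5]{st}.

\end{document}
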